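\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\proof{\noindent\textbf{Proof: }}
\def\qed{\hfill$\Box$\medskip}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\J{\mathcal{J}}
\def\eps{\varepsilon}
\def\vt{\vartheta}
\def\Lip{\mathrm{Lip}}
\def\Var{\mathrm{Var}}
\def\Cov{\mathrm{Cov}}

\begin{document}

\title{Planar semilinear heat equation with long-range noise:\\ Fluctuations up to the Hardy constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $u_\eps$ solve $du=\frac12\Delta u\,dt+\sigma(u)\,dW_\eps$ on $\R^2$, where $\sigma$ is Lipschitz and the noise is white in time with spatial covariance $|\log\eps|^{-2}(\eps^2+|x|^2)^{-1}$. We prove that $u_\eps$ has Edwards--Wilkinson fluctuations as $\eps\to0$, and determine its multipoint statistics, whenever
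$$
|\sigma(b)|\le C|\sigma(a)|+\beta|b-a|,\qquad a,b\in\R,
$$
for some $C<\infty$ and $\beta<\pi/2$. The Lipschitz constant of $\sigma$ may be arbitrarily large, and $\pi/2$ is optimal.

The same holds for a general class of covariances whose mass is spread over logarithmic scales according to a measure $\mu$ on $[0,1]$. The threshold is then the best constant $\beta_c$ in the Hardy inequality
$$
\beta_c^2\int_{[0,1]}\varphi^2\,d\mu\le\int_0^1\varphi'(q)^2\,dq,\qquad\varphi(1)=0.
$$
\end{abstract}

\section{Introduction}

Consider a scalar quantity that diffuses in the plane and is created or destroyed at random, with an intensity depending on its current value:
\begin{equation}\label{she}
du(t,x)=\tfrac12\Delta u(t,x)\,dt+\sigma(u(t,x))\,W_\eps(dt,x),\qquad u(0,\cdot)=u_0.
\end{equation}
Here $\sigma:\R\to\R$ is Lipschitz, $u_0$ is bounded, measurable and deterministic, and $W_\eps$ is a centered Gaussian field with
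$$
\E W_\eps(t,x)W_\eps(s,y)=(t\wedge s)R_\eps(x-y).
$$
The parameter $\eps$ is a spatial cutoff. We write $L=\log(1/\eps)$, $\F_t$ for the filtration of the noise, $G_t$ for the heat kernel of $\frac12\Delta$, and $\bar u(t,x)=G_t*u_0(x)$. For continuous $R_\eps$ the equation has a unique mild solution $u=u_\eps$, whose moments are bounded on $[0,1]\times\R^2$ for fixed $\eps$; see \cite{Dal}.

Most of the literature concerns short-range noise, where $LR_\eps$ approximates a Dirac mass. For $\sigma(a)=\beta a$, Caravenna, Sun and Zygouras \cite{CSZ} found a transition at $\beta=\sqrt{2\pi}$ from a log-normal limit to extinction. Dunlap and Gu \cite{DGu} described the nonlinear case, with $\Lip\,\sigma<\sqrt{2\pi}$, by a forward-backward stochastic differential equation (FBSDE). Dunlap and Graham \cite{DGr1,DGr2} extended this to systems and to certain nonlinearities with a large Lipschitz constant. The Gaussian (Edwards--Wilkinson) fluctuations of the field were obtained in \cite{Tao,DGr3}.

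Correlations decaying like $|x|^{-2}$ are critical in every dimension $d\ge2$; see \cite{Lac,MT}. For $d\ge3$, Dunlap, Hairer and Li \cite{DHL} obtained an FBSDE for the one-point law under a bound on $\Lip\,\sigma$. They asked whether that bound is needed, and left multipoint statistics and Edwards--Wilkinson fluctuations open. They also proposed the planar semilinear equation as a problem for future work.

In the plane, the linear model with such correlations has been studied on the lattice. Cosco, Cottini and Donadini \cite{CCD} proved a log-normal limit and located the transition at a zero of a Bessel function. See \cite{BC} for the free energy and for a pointer to work on the fluctuations of the linear model, and \cite{SHF} for the critical window. The closest earlier work on \eqref{she} is that of Castillo and Dunlap \cite{CD}. For a long-range noise built from a white noise with an extra scale parameter, they describe the pointwise statistics by an FBSDE that closes at the level of two-point distributions. The existence of a forward-backward description in this setting is thus due to them. We have seen only parts of \cite{CD}, so we do not quote its hypotheses; Theorem \ref{point} below overlaps with it wherever both apply.

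We address the three remaining questions of \cite{DHL} for the planar equation. We show that no smallness of $\Lip\,\sigma$ is needed: condition \eqref{H} below suffices, and its optimal constant is that of a Hardy inequality. Throughout this range we obtain the $n$-point statistics and the Edwards--Wilkinson limit, with an explicit effective noise. The limits depend on the covariance only through one measure on $[0,1]$. To our knowledge the fluctuation theorem is new for long-range noise and nonlinear $\sigma$, as is the treatment of large Lipschitz constants.

Section \ref{main} states the results. Section \ref{basic} contains a covariance inequality and a moment bound valid up to the Hardy constant. The limiting diffusion is constructed in Section \ref{limit}, and convergence is proved in Section \ref{conv}. The facts about the Hardy inequality, whose proofs are independent of the rest, are collected in Section \ref{hardy}.

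\section{Main results}\label{main}

Let $R_\eps$ be continuous, nonnegative, radial and positive definite. Put
$$
\nu_\eps(dz)=\frac L{2\pi}R_\eps(z)\,dz,\qquad M_\eps(q)=\nu_\eps\{|z|\le\eps^{1-q}\},\quad q\le1.
$$
We assume that, as $\eps\to0$,
\begin{equation}\label{R}
R_\eps(0)\le\frac C{L\eps^2},\qquad L\sup_{|z|\ge1}R_\eps(z)\to0,\qquad M_\eps(q)\to M(q)\quad(0<q\le1),
\end{equation}
where $M$ is continuous on $[0,1]$ and $M(1)>0$. Let $\mu$ be the measure on $[0,1]$ with $\mu[0,q]=M(q)$. Its only possible atom is at $0$. Define
\begin{equation}\label{betac}
\beta_c^2=\inf\Big\{\int_0^1\varphi'^2\,dq:\ \varphi\in W^{1,2}(0,1),\ \varphi(1)=0,\ \int\varphi^2d\mu=1\Big\}\in(0,\infty).
\end{equation}
We work on the time interval $[0,1]$. Longer intervals reduce to this one, since \eqref{R} is preserved when $R_\eps$ is replaced by $TR_\eps(\sqrt T\,\cdot)$ with $T\ge1$.

The hypothesis on the Lipschitz function $\sigma$ is that
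\begin{equation}\label{H}
|\sigma(b)|\le C_0|\sigma(a)|+\beta|b-a|\quad(a,b\in\R),\qquad\text{for some }C_0<\infty,\ 0<\beta<\beta_c.
\end{equation}
This holds if $\Lip\,\sigma<\beta_c$. It also holds, whatever the Lipschitz constant, in each of the following cases, where $c>0$:
\begin{itemize}
\item $c|a|\le|\sigma(a)|\le\beta|a|$ with $\beta<\beta_c$;
\item $|\sigma(a)|\ge c(1+|a|)$ and $\limsup_{|a|\to\infty}|\sigma(a)/a|<\beta_c$;
\item $c(1+|a|)^\gamma\le|\sigma(a)|\le C(1+|a|)^\gamma$ with $0\le\gamma<1$.
\end{itemize}

We now define the limit. Let $\J_Q$ be the set of continuous $J:[0,Q]\times\R\to[0,\infty)$ with
$$
\|J\|:=\sup_{q}\max\{J(q,0),\Lip\,J(q,\cdot)\}<\infty.
$$
For $0\le p\le q\le Q$ put $\Gamma^{q,a}_p=\xi(q-p)$, where
\begin{equation}\label{sde}
d\xi(r)=J(q-r,\xi(r))\,dB_r,\qquad\xi(0)=a.
\end{equation}
Thus $\Gamma$ starts at level $q$ and runs down to level $0$. Write $P_{q,p}\varphi(a)=\E\varphi(\Gamma_p^{q,a})$. We call $J$ a \emph{decoupling function} if
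\begin{equation}\label{dec}
J(q,a)^2=\int_{[0,q]}P_{q,p}(m_p^2)(a)\,\mu(dp),\qquad\text{where }m_p=P_{p,0}\sigma.
\end{equation}

\begin{theorem}\label{wp}
Under \eqref{H} there is exactly one decoupling function $J\in\J_1$. For some constants $0<c<C$,
\begin{equation}\label{two}
c\sqrt{M(q)}\,|\sigma(a)|\le J(q,a)\le C\sqrt{M(q)}\,|\sigma(a)|.
\end{equation}
\end{theorem}

\begin{theorem}\label{EW}
Assume \eqref{R} and \eqref{H}. For any $t_1,\dots,t_n\in[0,1]$ and Schwartz functions $\varphi_1,\dots,\varphi_n$, the variables
$$
\sqrt{\frac L{2\pi}}\int\big(u_\eps(t_i,x)-\bar u(t_i,x)\big)\varphi_i(x)\,dx,\qquad1\le i\le n,
$$
converge jointly in law to $\langle U(t_i),\varphi_i\rangle$. Here, with $\dot W$ a space-time white noise,
$$
\partial_tU=\tfrac12\Delta U+J(1,\bar u)\,\dot W,\qquad U(0)=0.
$$
\end{theorem}

Times and levels are related by
$$
\tau(q)=\eps^{2(1-q)},\qquad\vt(s)=\Big(1+\frac{\log s}{2L}\Big)_+\wedge1,\qquad\vt(0)=0.
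$$

\begin{theorem}\label{point}
Assume \eqref{R} and \eqref{H}.

{\rm(i)} The Wasserstein-2 distance between the laws of $u_\eps(t,x)$ and $\Gamma_0^{\vt(t),\bar u(t,x)}$ tends to $0$, uniformly on $[0,1]\times\R^2$. For fixed $t>0$ the limit is therefore $\Gamma_0^{1,\bar u(t,x)}$.

{\rm(ii)} Fix $t\in(0,1]$. Let $x_i^\eps\to x_i$ and $\vt(|x_i^\eps-x_j^\eps|^2)\to q_{ij}$ for $1\le i,j\le n$. Then $(u_\eps(t,x_i^\eps))_i$ converges in law to the values at level $0$ of $n$ copies of $\Gamma$. Copy $i$ starts at level $1$ from $\bar u(t,x_i)$. Copies $i$ and $j$ move together down to level $q_{ij}$, and separated branches move independently.
\end{theorem}

The constant $\beta_c$ in \eqref{H} cannot be increased, for any of our covariances. Let $f_\beta$ solve
\begin{equation}\label{f}
f_\beta(q)=1-\beta^2\int_{[0,q]}(q-p)f_\beta(p)\,\mu(dp).
\end{equation}

\begin{theorem}\label{sharp}
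Assume \eqref{R}. Let $\sigma(a)=\beta a$, $u_0\equiv1$ and $t\in(0,1]$. If $0<\beta<\beta_c$, then $J(q,a)^2=-a^2f_\beta'(q)/f_\beta(q)$, and $\log u_\eps(t,x)$ converges in law to $N(-v/2,v)$ with $v=-\log f_\beta(1)$. If $\beta\ge\beta_c$, then $u_\eps(t,x)\to0$ in probability.
\end{theorem}

This is the counterpart, for general $\mu$, of the dichotomies in \cite{CSZ,CCD}. Since $\E\Gamma_0^{1,1}=1$ for every $J\in\J_1$, it shows that Theorem \ref{point} fails at $\beta=\beta_c$.

\begin{corollary}
Let $R\ge0$ be continuous, radial and positive definite, with $R(x)\sim(\log|x|)^\alpha|x|^{-2}$ at infinity for some $\alpha>-1$. Then the theorems above apply to $R_\eps=L^{-\alpha-2}\eps^{-2}R(\cdot/\eps)$, with
$$
\mu(dq)=q^\alpha dq,\qquad\beta_c=\tfrac12(\alpha+2)\,j,
$$
where $j$ is the first positive zero of the Bessel function of order $-1/(\alpha+2)$. For $R(x)=(1+|x|^2)^{-1}$ we get $f_\beta(q)=\cos\beta q$ and $\beta_c=\pi/2$.
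\end{corollary}

Indeed, \eqref{R} follows by integration in polar coordinates. Equation \eqref{f} becomes $f''=-\beta^2q^\alpha f$, which reduces to Bessel's equation in the variable $2\beta q^{1+\alpha/2}/(\alpha+2)$, and Lemma \ref{H1} gives $\beta_c$.

Short-range noise corresponds to $\mu=\delta_0/(2\pi)$ and $\beta_c=\sqrt{2\pi}$. In general, Jensen's inequality gives
$$
M(q)\,(P_{q,0}\sigma)^2\le J(q,\cdot)^2\le M(q)\,P_{q,0}(\sigma^2).
$$
The right side has the form found in \cite{DGu} and the left side the form found in \cite{DHL}. In \eqref{dec}, pairs of points at distance $\eps^{1-p}$ share their history down to level $p$ and then separate, which produces $P_{q,p}(m_p^2)$.

As in \cite{DGu,DGr1}, we follow the martingale
$$
X_s(t,x)=\E[u(t,x)\mid\F_{t-s}]=G_s*u(t-s,\cdot)(x)
$$
along $s=\tau(q)$. We show that the error in its diffusion coefficient at level $q$ is controlled by the errors at lower levels, so that Gronwall's lemma applies. The reason we can reach $\beta_c$ is that the linearized equation has a nonnegative Green function with mean $G$, whatever $\Lip\,\sigma$ is. This lets us replace $\sigma$, in the moment estimates, by
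\begin{equation}\label{g}
g(a)=\sup_b\big(|\sigma(b)|-\beta|b-a|\big),\qquad\text{for which}\quad|\sigma|\le g\le C_0|\sigma|,\quad\Lip\,g\le\beta.
\end{equation}
The Hardy inequality then bounds higher moments by the first one, and the first one is recovered from the limit theorem by a continuity argument.

\section{Basic estimates}\label{basic}

From now on $\eps$ is small and is mostly omitted from the notation. Constants $C$ do not depend on it, and $\|\cdot\|_p$ is the norm of $L^p(\P)$. We assume \eqref{R} and \eqref{H} until Theorems \ref{wp}--\ref{point} are proved.

\subsection{The covariance on logarithmic scales}

By monotonicity, $M_\eps\to M$ uniformly on $[\eta,1]$ for each $\eta>0$. Hence
\begin{equation}\label{thin}
\nu\{\ell/L\le|z|\le(L\ell)\wedge1\}\to0\qquad\text{uniformly in }\eps^{1-\eta}\le\ell\le1.
\end{equation}
Put $k(s,w)=\int_0^sG_{2v}*R(w)\,dv$.

\begin{lemma}
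Uniformly in $w\in\R^2$, $0<v\le2$ and $0\le s\le1$,
\begin{align}
G_{2v}*R(w)&\le\frac C{L(v+\eps^2)},\label{k1}\\
k(s,w)&\le C\big(\vt(s)-\vt(|w|^2)\big)_++o(1).\label{k2}
\end{align}
\end{lemma}

\proof The left side of \eqref{k1} is at most $R(0)$. It is also at most $M_\eps(1)/(2Lv)+\sup_{|z|\ge1}R(z)$. This proves \eqref{k1}, and integration gives
\begin{equation}\label{k3}
k(s,w)-k(s',w)\le C\big(\vt(s)-\vt(s')\big)+C/L,\qquad0\le s'\le s\le1.
\end{equation}
It remains to show that $k(\ell^2,w)\to0$ uniformly, where $\ell=|w|\wedge1$. Fix $\eta>0$. If $\ell\le\eps^{1-\eta}$, then $k(\ell^2,w)\le C\eta+C/L$. Otherwise, split the integral of $G_{2v}(w-z)R(z)\,dz\,dv$ into four parts.

The times $v\le\eps^2$ contribute at most $C/L$, and the points $|z|>1$ contribute $o(1)$. For $|z|\le1$ with $|z-w|\ge\ell/2$ we have $\int_0^{\ell^2}G_{2v}(w-z)\,dv\le C$, so these points contribute at most $C/L$. The remaining points lie in the annulus of \eqref{thin}. Since $\int_{\eps^2}^1(4\pi v)^{-1}dv=L/(2\pi)$, they contribute at most its $\nu$-measure. \qed

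\subsection{A covariance inequality}

Covariance bounds by Malliavin calculus are used for related equations in \cite{GL,GHL,DHL}. We need a version in which $\Lip\,\sigma$ does not appear.

\begin{lemma}\label{cov}
Let $0\le s\le t\le1$. Let $F=\Phi\big((X_s(t,x_i))_i\big)$ and $F'=\Phi'\big((X_s(t,x'_j))_j\big)$, where $\Phi,\Phi'$ are $1$-Lipschitz in each of finitely many variables. The martingales $Y_r=\E[F\mid\F_r]$ and $Y'_r=\E[F'\mid\F_r]$ satisfy, for a.e.\ $r<t$,
$$
\Big|\frac{d\langle Y,Y'\rangle_r}{dr}\Big|\le\sum_{i,j}\iint G_{t-r}(x_i-y)G_{t-r}(x_j'-y')R(y-y')\,|\sigma(u(r,y))\sigma(u(r,y'))|\,dy\,dy'.
$$
\end{lemma}

\proof Here $\eps$ is fixed. Suppose first that $\sigma,\Phi,\Phi'$ are smooth with bounded derivatives. Write $W(t,x)=\sum_ne_n(x)B^n_t$, with independent Brownian motions $B^n$ and $\sum_ne_n(x)e_n(y)=R(x-y)$. Differentiating the Picard scheme, as in \cite{NQ}, shows that $u(t,x)$ is Malliavin differentiable. For a.e.\ $r$, the field $V(t,x)=D_r^nu(t,x)$, $t>r$, is the mild solution of
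$$
dV=\tfrac12\Delta V\,dt+\sigma'(u)V\,W(dt,x),\qquad V(r,\cdot)=\sigma(u(r,\cdot))e_n.
$$
For a continuous path $\gamma$ let
$$
\mathcal E_t(\gamma)=\exp\Big\{\int_r^t\sigma'(u(v,\gamma_v))W(dv,\gamma_v)-\frac{R(0)}2\int_r^t\sigma'(u(v,\gamma_v))^2dv\Big\},
$$
and let $Z(r,y;t,x)$ be its average over the Brownian bridge from $(r,y)$ to $(t,x)$. Average the identity $\mathcal E_t=1+\int_r^t\mathcal E_v\sigma'(u(v,\gamma_v))W(dv,\gamma_v)$, using stochastic Fubini and the Markov property of the bridge. This shows that $G_{t-r}(x-y)Z(r,y;t,x)$ is the Green function of the equation for $V$. Therefore
$$
D_r^nu(t,x)=\int G_{t-r}(x-y)Z(r,y;t,x)\sigma(u(r,y))e_n(y)\,dy,
$$
where $Z\ge0$ and $\E[Z\mid\F_r]=1$.

For $r<t-s$ the same formula holds for $X_s(t,x)$, with $Z$ replaced by $\E[Z\mid\F_{t-s}]$. For $r>t-s$ the derivative vanishes. By the Clark--Ocone formula, the integrand of $Y$ against $B^n$ at a time $r<t-s$ is
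$$
\sum_i\int G_{t-r}(x_i-y)\,\theta_i(r,y)\,\sigma(u(r,y))e_n(y)\,dy,
$$
where $\theta_i=\E\big[\partial_i\Phi\cdot\E[Z(r,y;t,x_i)\mid\F_{t-s}]\,\big|\,\F_r\big]\in[-1,1]$. Multiplying by the integrand of $Y'$ and summing over $n$ gives the claim.

In general, mollify $\sigma,\Phi,\Phi'$. The solutions converge in $L^2(\P)$, uniformly in $(t,x)$. So $F$ and $F'$ converge in $L^2(\P)$, and both sides of the inequality converge in $L^1(dr\otimes\P)$. \qed

\subsection{From the first moment to higher moments}

\begin{lemma}\label{mom}
There are $\delta>0$ and $C$ such that, for all $T\le1$ and small $\eps$,
$$
\sup_{t\le T,\,x}\|g(u(t,x))\|_{2+2\delta}\le C\sup_{t\le T,\,x}\E g(u(t,x)).
$$
\end{lemma}

\proof Let $\delta\in(0,1)$ and $p=1+\delta$, and denote the supremum on the right by $A$. Put
$$
F=\sup_{t\le T,\,x}\|g(u(t,x))^2\|_p,\qquad\phi(t,x,x')=F^{-1}\|g(u(t,x))g(u(t,x'))\|_p\in[0,1].
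$$
For fixed $\eps$ we have $F<\infty$, and we may assume $F>0$.

With $S=a^2+b^2$, the function $\Psi(a,b)=abS^\delta$ is $C^2$ on $\R^2$. Direct differentiation gives
$$
|\Psi_{ab}|\le(1+2\delta)S^\delta,\qquad|\Psi_{aa}|,|\Psi_{bb}|\le3\delta S^\delta.
$$
Also $\Psi(a,b)\ge(ab)^p$ for $a,b\ge0$.

Apply It\^o's formula to $\Psi(Y_r,Y'_r)$, where $Y,Y'$ are the martingales with terminal values $g(u(t,x))$ and $g(u(t,x'))$. We have $\Psi(Y_0,Y_0')\le2A^{2p}$ and $\|S(Y_r,Y_r')\|_p\le2F$. By H\"older's inequality, $\E[S^\delta|\zeta|]\le(2F)^\delta\|\zeta\|_p$ for any $\zeta$. Set
$$
\mathcal K\phi(t,x,x')=\int_0^t\!\!\iint G_{t-r}(x-y)G_{t-r}(x'-y')R(y-y')\phi(r,y,y')\,dy\,dy'\,dr.
$$
Lemma \ref{cov} and \eqref{g} give, after division by $F^p$,
$$
\phi^p\le2(A^2/F)^p+2^\delta(1+2\delta)\beta^2\,\mathcal K\phi+3\delta\,2^\delta\beta^2k(1,0).
$$
Now $\mathcal K\phi\le\sup_wk(1,w)\le C$ and $\phi\le\phi^p+\delta$. Hence
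$$
\phi\le\eta+\beta^2\mathcal K\phi,\qquad\eta=2(A^2/F)^p+C_1\delta,
$$
with $C_1$ independent of $\delta$, $T$ and $\eps$. Iteration and Lemma \ref{H2} yield
$$
\phi(t,x,x')\le\eta\,\E\exp\Big\{\beta^2\int_0^1R(x-x'+\sqrt2B_s)\,ds\Big\}\le C_2\eta,
$$
where $B$ is a planar Brownian motion. Choose $\delta$ with $C_1C_2\delta\le1/2$. Since $\sup\phi=1$, we obtain $F^p\le4C_2A^{2p}$. \qed

\section{The limiting diffusion}\label{limit}

Let $J\in\J_Q$ and $a<b$, and drive $\Gamma^{q,a}$ and $\Gamma^{q,b}$ by the same Brownian motion. Their difference is $b-a$ times a stochastic exponential with bounded integrand. So it is positive, and
\begin{equation}\label{flow}
\E(\Gamma_p^{q,b}-\Gamma_p^{q,a})=b-a,\qquad\E(\Gamma_p^{q,b}-\Gamma_p^{q,a})^2\le(b-a)^2\exp\int_p^q(\Lip\,J(r,\cdot))^2dr.
\end{equation}
In particular $P_{q,p}$ does not increase Lipschitz constants, and $\Lip\,m_p\le\Lip\,\sigma$. By the usual moment estimates for \eqref{sde}, $P_{q,p}(m_p^2)(a)$ is continuous in $(q,p,a)$ and is $O(1+a^2)$.

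We also use the fact that $P_{q,p}$ preserves convexity, and recall the coupling proof of Hobson \cite{Hob}. Let $\varphi$ be convex with polynomial growth, and run independent copies $\Gamma^i$ from $a_1<a_2<a_3$. The determinant with rows $(1,\Gamma_p^i,\varphi(\Gamma^i_p))$ is nonnegative if no two copies have met. On the complementary event its expectation vanishes, by the strong Markov property and antisymmetry. Its total expectation is the determinant with rows $(1,a_i,P_{q,p}\varphi(a_i))$, so $P_{q,p}\varphi$ is convex.

\subsection{A priori bounds}

For short-range noise, Lipschitz regularity of $J$ is studied in \cite{DGr2} through a scalar parabolic equation. Equation \eqref{dec} corresponds to a system for the pair $(J^2,m)$, and we argue probabilistically instead.

\begin{lemma}\label{apriori}
Every decoupling function $J\in\J_Q$ with $Q\le1$ satisfies \eqref{two} and $\|J\|\le\Lambda$. The constants depend only on $\sigma$ and $\mu$.
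\end{lemma}

\proof Fix $q$ and $a$, and write $\Gamma_p=\Gamma_p^{q,a}$. By \eqref{dec} and the Markov property,
\begin{equation}\label{var}
\Var\,\Gamma_p=\int_p^q\!\int_{[0,r]}\E\,m_v(\Gamma_v)^2\,\mu(dv)\,dr\le(q-p)J(q,a)^2.
\end{equation}
Consequently $|\sigma(a)|\le|m_q(a)|+\Lip\,\sigma\cdot J(q,a)$. Since $M(q)m_q(a)^2\le J(q,a)^2$, the lower bound in \eqref{two} follows.

For the upper bound let $n_p=P_{p,0}g$, which is $\beta$-Lipschitz and dominates $|m_p|$. Put $y(p)=\E n_p(\Gamma_p)^2$. Then
$$
y(p)\le n_q(a)^2+\beta^2\Var\,\Gamma_p\le n_q(a)^2+\beta^2\int_p^q\!\int_{[0,r]}y\,d\mu\,dr.
$$
By Lemma \ref{H1}, $f=f_\beta$ is positive and nonincreasing on $[0,1]$. By \eqref{f},
$$
f(p)=f(q)+\beta^2\int_p^q\!\int_{[0,r]}f\,d\mu\,dr.
$$
With $Y=\max_{[0,q]}y/f$ we get $y(p)\le n_q(a)^2+Y(f(p)-f(q))$. At a maximum point of $y/f$ this reads $Yf(q)\le n_q(a)^2$. Hence
\begin{equation}\label{Jn}
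J(q,a)^2\le M(q)\,n_q(a)^2/f(1).
\end{equation}
By \eqref{var} and \eqref{Jn},
$$
n_q(a)=\E n_p(\Gamma_p)\le n_p(a)+C\sqrt{q-p}\;n_q(a).
$$
So $n_q\le2n_p$ whenever $q-p$ is below a fixed constant. After finitely many steps we obtain
\begin{equation}\label{mb}
|m_q|\le n_q\le Cg\le C'|\sigma|,
\end{equation}
and \eqref{Jn} gives the upper bound in \eqref{two}.

It remains to bound $\Lip\,J(q,\cdot)$, and we may assume $M(q)>0$. Let $b>a$ and $\rho=|\sigma(a)|$. If $b-a\ge\rho$, then \eqref{two} gives $J(q,a)+J(q,b)\le C(b-a)$.

Suppose $b-a<\rho$, and put $\varphi_\pm(x)=(x-a)_\pm^2$. By \eqref{mb}, $|(m_p^2)'(x)|\le C(\rho+|x-a|)$ a.e. Integrating from $\Gamma_p^{q,a}$ to $\Gamma_p^{q,b}$ gives
\begin{multline*}
|P_{q,p}(m_p^2)(b)-P_{q,p}(m_p^2)(a)|\\
\le C\Big\{\rho(b-a)+\big[P_{q,p}\varphi_+(b)-P_{q,p}\varphi_+(a)\big]+\big[P_{q,p}\varphi_-(a)-P_{q,p}\varphi_-(b)\big]\Big\}.
\end{multline*}
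The functions $P_{q,p}\varphi_\pm$ are convex and nonnegative. The two square brackets are therefore at most
$$
\frac{b-a}\rho\,P_{q,p}\varphi_\pm(a\pm\rho)\le\frac{b-a}\rho\big(\rho^2+J(q,a\pm\rho)^2\big)\le C\rho(b-a),
$$
by \eqref{var} and \eqref{two}. Thus $|J(q,b)^2-J(q,a)^2|\le CM(q)\rho(b-a)$. Dividing by $J(q,a)+J(q,b)\ge c\sqrt{M(q)}\rho$ finishes the proof. \qed

\subsection{Proof of Theorem \ref{wp}}

For $J\in\J_Q$ let $\mathcal TJ$ be the square root of the right side of \eqref{dec}. Put
$$
d_q(J,\tilde J)=\sup_a\frac{|J(q,a)-\tilde J(q,a)|}{1+|a|}.
$$
Gronwall's lemma gives $\|\Gamma_p^{q,a}-\tilde\Gamma_p^{q,a}\|_2^2\le C(1+a^2)\int_p^qd_r(J,\tilde J)^2dr$. This also bounds $m_p-\tilde m_p$. By Minkowski's inequality,
\begin{equation}\label{volt}
d_q(\mathcal TJ,\mathcal T\tilde J)^2\le C\int_0^qd_r(J,\tilde J)^2\,dr,
\end{equation}
with $C$ depending on $\|J\|$ and $\|\tilde J\|$. This proves uniqueness.

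For existence, start with $Q=0$ and $J(0,\cdot)=\sqrt{M(0)}\,|\sigma|$. Suppose a decoupling function is given on $[0,Q]$. By Lemma \ref{apriori} its norm is at most $\Lambda$. Consider its extensions $J\in\J_{(Q+\eta)\wedge1}$ with $\|J\|\le\Lambda'$. For these, $\mathcal TJ=J$ on $[0,Q]$. Moreover, \eqref{flow} and the bound $1+\E(\Gamma_0^{q,0})^2\le\exp(2\Lambda^2+2\eta\Lambda'^2)$ give
$$
\|\mathcal TJ\|\le C\exp(\Lambda^2+\eta\Lambda'^2),\qquad C=C(\sigma,\mu).
$$
Take $\Lambda'=\Lambda\vee Ce^{\Lambda^2+1}$ and $\eta=\Lambda'^{-2}$. Then $\mathcal T$ maps the set of extensions into itself, and by \eqref{volt} its iterates converge to a fixed point. As $\eta$ does not depend on $Q$, we reach $Q=1$ in finitely many steps. \qed

\section{Convergence}\label{conv}

Let $J$ be given by Theorem \ref{wp}, and let $\eps\to0$ along an arbitrary sequence. Define
$$
K=\sup\big\{\E|\Gamma_0^{q,a}|:\ q\in[0,1],\ |a|\le\sup|u_0|\big\},\qquad A_\eps(t)=\sup_x\E|u(t,x)|,
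$$
$$
T_\eps=\sup\{T\le1:\ A_\eps\le K+2\text{ on }[0,T]\}.
$$
The mild equation gives $A_\eps(0)\le K$ and
\begin{equation}\label{right}
A_\eps(t+h)\le A_\eps(t)+C_\eps\sqrt h.
\end{equation}
So $T_\eps>0$ and $A_\eps\le K+2$ on $[0,T_\eps]$. Lemma \ref{mom}, the Burkholder--Davis--Gundy inequality and $k(1,0)\le C$ now give
\begin{equation}\label{ui}
\sup_{t\le T_\eps,\,x}\|u(t,x)\|_{2+2\delta}\le C.
\end{equation}
Until we show that $T_\eps=1$, the times $t$ and $r$ are restricted to $[0,T_\eps]$.

By \eqref{ui}, the variables $F,F'$ of Lemma \ref{cov} satisfy
\begin{equation}\label{cc}
\E\big|\Cov(F,F'\mid\F_{t-v})\big|\le C\sum_{i,j}k(v,x_i-x_j'),\qquad0\le v\le t.
\end{equation}

\begin{lemma}
For $0\le s'\le s\le t$ and $s>0$,
\begin{align}
\|X_s(t,x)-X_{s'}(t,x)\|_2^2&\le C\big(\vt(s)-\vt(s')\big)+C/L,\label{r1}\\
\|X_s(t,x)-X_s(t,y)\|_2&\le C|x-y|\big(t^{-1/2}+(Ls)^{-1/2}\big).\label{r2}
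\end{align}
If $t\ge Ls$, then also
\begin{equation}\label{r3}
\|G_s*u(t,\cdot)(x)-X_s(t,y)\|_2\le CL^{-1/2}\big(1+|x-y|/\sqrt s\big).
\end{equation}
\end{lemma}

\proof The It\^o isometry and \eqref{k3} give \eqref{r1}. For \eqref{r2}, the initial data contribute $C|x-y|t^{-1/2}$. With $h_v=|G_v(x-\cdot)-G_v(y-\cdot)|$, assumption \eqref{R} gives
$$
\iint h_v(z)h_v(z')R(z-z')\,dz\,dz'\le\frac CL\big(\|h_v\|_{L^2}^2+\|h_v\|_{L^1}^2\big)\le\frac{C|x-y|^2}{Lv^2}.
$$
Integrating over $v\in[s,t]$ bounds the stochastic term. Finally, by \eqref{k1}, the difference between $G_s*u(t,\cdot)(x)$ and $\int G_s(x-z)X_s(t,z)\,dz$ has second moment at most $C\int_s^{2s}(Lv)^{-1}dv$. So \eqref{r3} follows from \eqref{r2}. \qed

\subsection{Coupling with the diffusion}

For a real Schwartz function $\psi$ and $\ell=\tau(q)^{1/2}$, let $\psi_{q,x}(y)=\ell^{-1}\psi((y-x)/\ell)$. Define
$$
N_\psi(q,r,x)=\Big(\iint\psi_{q,x}(y)\psi_{q,x}(y+z)\,\sigma(u(r,y))\sigma(u(r,y+z))\,dy\,\nu(dz)\Big)^{1/2}.
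$$
The integral is nonnegative because $R$ is positive definite. Write $N$ for $N_\psi$ when $\psi=\sqrt{4\pi}\,G_1$, which has $\int\psi^2=1$. Since $\tau'=2L\tau$, the martingale $X_{\tau(q)}(t,x)$, run as $q$ decreases, has quadratic variation $N(q,t-\tau(q),x)^2|dq|$. The error in its diffusion coefficient is measured by
$$
e_\eps(q)=\sup_{L\tau(q)<r\le T_\eps,\ x}\big\|N(q,r,x)-J\big(q,G_{\tau(q)}*u(r,\cdot)(x)\big)\big\|_2,
$$
with $\sup\emptyset=0$. This function is lower semicontinuous, and it is uniformly bounded by \eqref{ui} and \eqref{k1}. Put
$$
\omega_\eps(q)^2=\int_0^qe_\eps(p)^2\,dp+\frac{\log L}L.
$$

\begin{lemma}\label{couple}
Let $0\le s'\le s\le t$, $q=\vt(s)$ and $p=\vt(s')$, and abbreviate $X_s=X_s(t,x)$. On an extended probability space there is a variable $\Gamma$ whose conditional law given $\F_{t-s}$ is $P_{q,p}(X_s,\cdot)$, and
$$
\|X_{s'}-\Gamma\|_2\le C\omega_\eps(q).
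$$
Consequently, for every $1$-Lipschitz $\varphi$,
\begin{align}
\big\|\E[\varphi(X_{s'})\mid\F_{t-s}]-P_{q,p}\varphi(X_s)\big\|_2&\le C\omega_\eps(q),\label{c1}\\
\big\|\E[\varphi(X_{s'})^2\mid\F_{t-s}]^{1/2}-P_{q,p}(\varphi^2)(X_s)^{1/2}\big\|_2&\le C\omega_\eps(q).\label{c2}
\end{align}
\end{lemma}

\proof If $s\le\eps^2$, take $\Gamma=X_s$ and use \eqref{r1}. Otherwise let $Y_v=X_{\tau(v)}$ for $p\le v\le q$. Then $Y_q=X_s$, and $\|Y_p-X_{s'}\|_2^2\le C/L$ by \eqref{r1}.

By \cite[Theorem 3.4.2]{KS}, on an extension of the filtered space, $Y$ is the integral of $N(v,t-\tau(v),x)$ against a Brownian motion. Solve \eqref{sde} with this Brownian motion, starting from $X_s$ at level $q$, and call the solution $\Gamma_v$. The inequality $t-\tau(v)>L\tau(v)$ fails only on a set of levels of length at most $\log(L+1)/(2L)$. Hence
$$
\|Y_v-\Gamma_v\|_2^2\le C\omega_\eps(q)^2+C\int_v^q\|Y_w-\Gamma_w\|_2^2\,dw.
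$$
Gronwall's lemma gives the first claim with $\Gamma=\Gamma_p$. The conditional Jensen and Minkowski inequalities give \eqref{c1} and \eqref{c2}. \qed

\subsection{The quadratic variation}

\begin{lemma}\label{qv}
Fix $q,c\in(0,1]$ and a Schwartz function $\psi$, and put $s=c\tau(q)$. Uniformly in $s\le r\le T_\eps$ and $x\in\R^2$,
$$
\Big\|N_\psi(q,r,x)-\Big(\int\psi_{q,x}(y)^2J(q,X_s(r,y))^2dy\Big)^{1/2}\Big\|_2\le C_\psi\,\omega_\eps(q)+o(1).
$$
The constant $C_\psi$ does not depend on $q$ or $c$.
\end{lemma}

\proof Write $\ell=\tau(q)^{1/2}$, $\G=\F_{r-s}$ and $\sigma_y=\sigma(u(r,y))$. For $z\in\R^2$ put $s_z=L(|z|\vee\eps)^2$ and $p_z=\vt(s_z)$. Define the measure
$$
\pi(dy,dz)=\psi_{q,x}(y)^2\,\mathbf 1\{s_z\le s\}\,dy\,\nu(dz),
$$
whose mass is at most $C_\psi$.

\emph{Step 1: replacing the kernel.} The signed measure $\psi_{q,x}(y)\psi_{q,x}(y+z)\,dy\,\nu(dz)$ differs from $\pi$ by $o(1)$ in total variation. Indeed, if $s_z\le s$, then
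$$
\int|\psi_{q,x}(y)|\,|\psi_{q,x}(y+z)-\psi_{q,x}(y)|\,dy\le C|z|/\ell\le CL^{-1/2}.
$$
If $s_z>s$, then $|z|\ge\ell/L$ for small $\eps$, and we use $\int|\psi_{q,x}(y)\psi_{q,x}(y+z)|\,dy\le C(1+|z|/\ell)^{-3}$. The region $|z|\le(L\ell)\wedge1$ is negligible by \eqref{thin}, the region $L\ell<|z|\le1$ by this decay, and the region $|z|>1$ by \eqref{R}. Thus
$$
N_\psi^2=\int\sigma_y\sigma_{y+z}\,d\pi+o(1)\qquad\text{in }L^1(\P).
$$

\emph{Step 2: conditional concentration.} Truncate $\sigma$ at $\pm H$. By \eqref{ui}, this changes $\int\sigma_y\sigma_{y+z}\,d\pi$ by $O(H^{-\delta})$ in $L^1(\P)$. By \eqref{cc}, the conditional variance of the truncated integral given $\G$ has expectation at most
$$
CH^2\iint\sum_wk(s,w)\,\pi(dy,dz)\,\pi(dy',dz'),
$$
where $w$ runs over the four differences between $\{y,y+z\}$ and $\{y',y'+z'\}$. Since $\psi_{q,x}^2\le C\ell^{-2}$, the set where some $|w|\le\ell/L$ has measure $O(L^{-2})$. Outside it, $k(s,w)=o(1)$ by \eqref{k2}. Letting $\eps\to0$ and then $H\to\infty$, we find
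$$
N_\psi^2=\int\E[\sigma_y\sigma_{y+z}\mid\G]\,d\pi+o(1)\qquad\text{in }L^1(\P).
$$

\emph{Step 3: separating the pair.} For $s_z\le s$ let
$$
\zeta=\E[\sigma_y\mid\F_{r-s_z}],\qquad\zeta'=\E[\sigma_{y+z}\mid\F_{r-s_z}],\qquad\Theta=m_{p_z}(X_{s_z}(r,y)).
$$
We have $p_z-\vt(|z|^2)=\log L/(2L)$. So \eqref{cc} and \eqref{k2} allow us to replace $\sigma_y\sigma_{y+z}$ by $\zeta\zeta'$ in the conclusion of Step 2. By \eqref{c1} with $s'=0$, and by \eqref{r2},
$$
\|\zeta-\Theta\|_2+\|\zeta'-\Theta\|_2\le C\omega_\eps(q)+CL^{-1/2}.
$$
Define $b,D\ge0$ by
$$
b^2=\int\E[\Theta^2\mid\G]\,d\pi,\qquad D^2=\int\E\big[(\zeta-\Theta)^2+(\zeta'-\Theta)^2\,\big|\,\G\big]\,d\pi.
$$
By the Cauchy--Schwarz inequality, $|N_\psi^2-b^2|\le2bD+D^2+\rho$, where $\rho\ge0$ and $\E\rho=o(1)$. Since $N_\psi+b$ dominates both $b$ and $|N_\psi-b|$, this implies $|N_\psi-b|\le3D+\sqrt\rho$. Hence
$$
\|N_\psi-b\|_2\le C_\psi\omega_\eps(q)+o(1).
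$$

\emph{Step 4: identifying the limit.} By Minkowski's inequality in $L^2(\pi)$ and \eqref{c2} with $s'=s_z$, we have $\|b-\tilde b\|_2\le C_\psi\omega_\eps(q)$, where
$$
\tilde b^2=\int\psi_{q,x}(y)^2I_\eps(X_s(r,y))\,dy,\qquad I_\eps(a)=\int_{\{s_z\le s\}}P_{\vt(s),p_z}(m_{p_z}^2)(a)\,\nu(dz).
$$
Here $\vt(s)\to q$. By \eqref{R}, the image of $\mathbf 1\{s_z\le s\}\nu(dz)$ under $z\mapsto p_z$ converges weakly to the restriction of $\mu$ to $[0,q]$. So \eqref{dec} gives $I_\eps\to J(q,\cdot)^2$ locally uniformly, and $I_\eps(a)\le C(1+a^2)$. By \eqref{ui} we may replace $I_\eps$ by $J(q,\cdot)^2$ in $\tilde b^2$, at a cost $o(1)$ in $L^1(\P)$. This changes $\tilde b$ by $o(1)$ in $L^2(\P)$. \qed

\begin{lemma}\label{close}
We have $\omega_\eps(1)\to0$, and $T_\eps=1$ for small $\eps$.
\end{lemma}

\proof Apply Lemma \ref{qv} with $c=1$ and $\psi=\sqrt{4\pi}\,G_1$. When $r>L\tau(q)$, estimate \eqref{r3} and the Lipschitz property of $J$ let us replace $X_s(r,y)$ by $G_s*u(r,\cdot)(x)$, at a cost $O(L^{-1/2})$. Hence $e_\eps(q)\le C\omega_\eps(q)+o(1)$ for every $q\in(0,1]$. By Fatou's lemma, the bounded function $e=\limsup e_\eps$ satisfies
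$$
e(q)^2\le C\int_0^qe(p)^2\,dp,\qquad0<q\le1.
$$
Thus $e=0$ on $(0,1]$, and $\omega_\eps(1)\to0$.

Lemma \ref{couple} with $s=t$ and $s'=0$ now gives $A_\eps\le K+o(1)$ on $[0,T_\eps]$. In view of \eqref{right}, this is compatible with the definition of $T_\eps$ only if $T_\eps=1$. \qed

\subsection{Proof of Theorem \ref{EW}}

By linearity in the $\varphi_i$, it suffices to treat the sum of the $n$ variables. Put $\psi^r=\sum_i\mathbf 1\{r<t_i\}G_{t_i-r}*\varphi_i$. The sum is the value at time $1$ of the continuous martingale
$$
\sqrt{\frac L{2\pi}}\int_0^\cdot\!\!\int\psi^r(y)\sigma(u(r,y))\,W(dr,y)\,dy,
$$
whose total quadratic variation is $\int_0^1N_{\psi^r}(1,r,0)^2dr$.

For fixed $r>0$ use Lemma \ref{qv} with $q=1$ and $c=r$, noting that $X_r(r,y)=\bar u(r,y)$. Together with Lemma \ref{close} it gives
$$
N_{\psi^r}(1,r,0)^2\to\int\psi^r(y)^2J(1,\bar u(r,y))^2dy\qquad\text{in }L^1(\P).
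$$
By \eqref{ui} and \eqref{R}, the left side has expectation at most $C(\|\psi^r\|_{L^2}^2+\|\psi^r\|_{L^1}^2)\le C$. So the total quadratic variation converges in $L^1(\P)$ to the constant
$$
\int_0^1\!\!\int\psi^r(y)^2J(1,\bar u(r,y))^2dy\,dr=\Var\sum_i\langle U(t_i),\varphi_i\rangle.
$$
Representing the martingale as a time-changed Brownian motion completes the proof. \qed

\subsection{Proof of Theorem \ref{point}}

Part (i) follows from Lemma \ref{close} and Lemma \ref{couple} with $s=t$ and $s'=0$.

For (ii), the triangle inequality gives $q_{ik}\le q_{ij}\vee q_{jk}$. So $q_{ij}\le Q$ is an equivalence relation for each $Q\ge0$. List the numbers $0$, $1$ and $q_{ij}$ as $1=Q_0>Q_1>\dots>Q_\kappa=0$. Put $s_0=t$, $s_l=\tau(Q_l)$ for $l\ge1$, and $Y_i^l=X_{s_l}(t,x_i^\eps)$.

Suppose that $l\ge1$ and $q_{ij}\le Q_l$, and let $s^*=s_l\vee L|x_i^\eps-x_j^\eps|^2$. Then $\vt(s^*)\to Q_l<1$. Passing from $s_l$ to $s^*$ by \eqref{r1} and then using \eqref{r2}, we get
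\begin{equation}\label{merge}
\|Y_i^l-Y_j^l\|_2\to0.
\end{equation}
Next let $I$ contain one index from each class at level $Q_l$. Distinct $i,j\in I$ have $q_{ij}\ge Q_{l-1}$, so $k(s_{l-1},x_i^\eps-x_j^\eps)\to0$ by \eqref{k2}. For bounded Lipschitz $\varphi_i$, repeated use of \eqref{cc}, followed by \eqref{c1}, gives
\begin{equation}\label{split}
\E\Big[\prod_{i\in I}\varphi_i(Y_i^l)\,\Big|\,\F_{t-s_{l-1}}\Big]-\prod_{i\in I}P_{Q_{l-1},Q_l}\varphi_i(Y_i^{l-1})\to0\qquad\text{in }L^1(\P).
\end{equation}
For $l=1$ we have also used $\vt(t)\to1$.

By \eqref{r1}, $u(t,x_i^\eps)-Y_i^\kappa\to0$ in $L^2(\P)$. Starting from $\E\prod_i\varphi_i(Y_i^\kappa)$, apply \eqref{merge} and \eqref{split} alternately for $l=\kappa,\dots,1$. The test functions remain bounded and Lipschitz, and $Y_i^0\to\bar u(t,x_i)$. The result is the corresponding expectation for the branching diffusion. \qed

\subsection{Proof of Theorem \ref{sharp}}

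Let $\beta<\beta_c$, $f=f_\beta$ and $h=-f'/f$. For $J(q,a)=\sqrt{h(q)}\,|a|$ we have $m_p(a)=\beta a$ and $\E(\Gamma_p^{q,a})^2=a^2f(p)/f(q)$. So \eqref{dec} reads $-f'(q)=\beta^2\int_{[0,q]}f\,d\mu$, which follows from \eqref{f}. The process $\Gamma^{1,1}$ is a geometric Brownian motion run for total time $\int_0^1h=-\log f(1)$, and Theorem \ref{point} gives the first assertion.

Let $\beta\ge\beta_c>\beta'>0$, and write $u^\beta\ge0$ for the solution with parameter $\beta$. Realize $\beta W$ as $\beta'W'+(\beta^2-\beta'^2)^{1/2}W''$, with $W',W''$ independent copies of $W$. Conditioning the mild equation on $W'$ gives $\E[u^\beta\mid W']=u^{\beta'}$. By Jensen's inequality,
$$
\limsup_{\eps\to0}\E\sqrt{u^\beta(t,x)}\le\lim_{\eps\to0}\E\sqrt{u^{\beta'}(t,x)}=f_{\beta'}(1)^{1/8}.
$$
By Lemma \ref{H1}, the right side tends to $0$ as $\beta'\uparrow\beta_c$. \qed

\section{Hardy inequality and exponential moments}\label{hardy}

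The Volterra equation \eqref{f} has a unique solution. It is $C^1$ on $[0,1]$ and depends continuously on $\beta$ in the uniform norm. The first lemma is classical Sturm theory.

\begin{lemma}\label{H1}
For $\beta<\beta_c$ the function $f_\beta$ is positive and nonincreasing on $[0,1]$. Moreover $f_\beta(1)\to0$ as $\beta\uparrow\beta_c$.
\end{lemma}

\proof Write $f=f_\beta$, so that $-f'(q)=\beta^2\int_{[0,q]}f\,d\mu$. If $f$ has a first zero $q_0\le1$, Fubini's theorem gives
$$
\int_0^{q_0}f'^2\,dq=\beta^2\int_{[0,q_0]}f^2d\mu.
$$
Testing \eqref{betac} with a multiple of $f\mathbf 1_{[0,q_0]}$ shows that $\beta\ge\beta_c$. This proves the first claim.

Conversely, suppose $f>0$ on $[0,1]$. Then $h=-f'/f$ satisfies $h(0)=\beta^2M(0)$ and $dh=h^2dq+\beta^2d\mu$ on $(0,1]$. For $\varphi(1)=0$, integration by parts gives
$$
\int_0^1\varphi'^2dq-\beta^2\int\varphi^2d\mu=\int_0^1(\varphi'+h\varphi)^2dq\ge0,
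$$
so $\beta\le\beta_c$. Now $f_{\beta_c}$ is nonnegative and nonincreasing. If $f_{\beta_c}(1)$ were positive, $f_\beta$ would be positive on $[0,1]$ for some $\beta>\beta_c$, a contradiction. \qed

For random walks with $\mu(dq)=q^\alpha dq$, the next bound is proved in \cite{CCD} by a series expansion. We use a supersolution.

\begin{lemma}\label{H2}
Assume \eqref{R} and $\beta<\beta_c$. For a planar Brownian motion $B$,
$$
\limsup_{\eps\to0}\ \sup_x\ \E\exp\Big\{\beta^2\int_0^1R_\eps(x+\sqrt2B_s)\,ds\Big\}<\infty.
$$
\end{lemma}

\proof Let $F$ be the regular radial solution of $\Delta F+\beta^2R_\eps F=0$ in the closed unit disc with $F(0)=1$. For $q\le1$ let $f^\eps(q)$ be its value at radius $\eps^{1-q}$. The divergence theorem gives
$$
(f^\eps)'(q)=-\beta^2\int_{-\infty}^qf^\eps\,dM_\eps,\qquad f^\eps(q)=1-\beta^2\int_{-\infty}^q(q-p)f^\eps(p)\,dM_\eps(p).
$$
By \eqref{R}, $M_\eps(p)\le Ce^{2Lp}$ for $p\le0$, and $dM_\eps\to\mu$ weakly on $(-\infty,1]$. Gronwall's lemma shows that $f^\eps$ and its derivative are uniformly bounded. Since also $\int_{-\infty}^0|p|\,dM_\eps(p)\le C/L$, every subsequential uniform limit of $f^\eps$ equals $1$ on $(-\infty,0]$ and solves \eqref{f} on $[0,1]$. By Lemma \ref{H1}, $c\le F\le1$ in the disc for small $\eps$, where $c=f_\beta(1)/2$.

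Fix a smooth compactly supported $\chi$ with $\chi(1)=0$ and $\chi'(1)=1$. Extend $F$ by
$$
F(x)=f^\eps(1)+L^{-1}(f^\eps)'(1)\chi(|x|),\qquad|x|\ge1.
$$
Then $F$ is $C^1$, with bounded second derivatives that are continuous off the unit circle. For small $\eps$ we have $c/2\le F\le2$. Outside the disc, $\Delta F$ and $R_\eps$ tend to $0$ uniformly. So $\Delta F+\beta^2R_\eps F\le F$ off the circle. By It\^o's formula,
$$
F(x+\sqrt2B_t)\exp\Big\{-t+\beta^2\int_0^tR_\eps(x+\sqrt2B_s)\,ds\Big\}
$$
is a supermartingale. The expectation in the lemma is therefore at most $4e/c$. \qed

We have not treated systems, for which the positivity used in Lemma \ref{cov} is unavailable. Nor have we treated nonlinear $\sigma$ that violate \eqref{H}, such as those with a zero of slope larger than $\beta_c$.

\begin{thebibliography}{99}
\small

\bibitem{BC} Q. Berger and F. Cottini, Free energy and phase transition for 2D directed polymers with critical spatial correlations, arXiv:2608.30829.

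\bibitem{CSZ} F. Caravenna, R. Sun and N. Zygouras, Universality in marginally relevant disordered systems, \emph{Ann. Appl. Probab.} 27 (2017).

\bibitem{CD} B. Castillo and A. Dunlap, Two-dimensional semilinear stochastic heat equations with critical long-range correlations, arXiv:2610.26249.

\bibitem{CCD} C. Cosco, F. Cottini and A. Donadini, A central limit theorem for two-dimensional directed polymers with critical spatial correlation, arXiv:2509.16694.

\bibitem{SHF} Critical stochastic heat flow for planar directed polymers with non-summable spatial correlations, preprint, arXiv:2612.28244.

\bibitem{Dal} R. C. Dalang, Extending the martingale measure stochastic integral with applications to spatially homogeneous s.p.d.e.'s, \emph{Electron. J. Probab.} 4 (1999).

\bibitem{DGr1} A. Dunlap and C. Graham, Renormalization flow for the 2D nonlinear stochastic heat equation: pointwise statistics and universality, arXiv:2308.11850.

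\bibitem{DGr2} A. Dunlap and C. Graham, Uniqueness and root-Lipschitz regularity for a degenerate heat equation, companion paper to \cite{DGr1}.

\bibitem{DGr3} A. Dunlap and C. Graham, Edwards--Wilkinson fluctuations in subcritical 2D stochastic heat equations, arXiv:2405.09520.

\bibitem{DGu} A. Dunlap and Y. Gu, A forward-backward SDE from the 2D nonlinear stochastic heat equation, \emph{Ann. Probab.} 50 (2022).

\bibitem{DHL} A. Dunlap, M. Hairer and X.-M. Li, A critical stochastic heat equation with long-range noise, arXiv:2509.23790.

\bibitem{GHL} L. Gerolla, M. Hairer and X.-M. Li, Fluctuations of stochastic PDEs with long-range correlations, \emph{Ann. Appl. Probab.} 35 (2025).

\bibitem{GL} Y. Gu and J. Li, Fluctuations of a nonlinear stochastic heat equation in dimensions three and higher, \emph{SIAM J. Math. Anal.} 52 (2020).

\bibitem{Hob} D. G. Hobson, Volatility misspecification, option pricing and superreplication via coupling, \emph{Ann. Appl. Probab.} 8 (1998).

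\bibitem{KS} I. Karatzas and S. E. Shreve, \emph{Brownian Motion and Stochastic Calculus}, 2nd ed., Springer, 1991.

\bibitem{Lac} H. Lacoin, Influence of spatial correlation for directed polymers, \emph{Ann. Probab.} 39 (2011).

\bibitem{MT} C. Mueller and R. Tribe, A singular parabolic Anderson model, \emph{Electron. J. Probab.} 9 (2004).

\bibitem{NQ} D. Nualart and L. Quer-Sardanyons, Existence and smoothness of the density for spatially homogeneous SPDEs, \emph{Potential Anal.} 27 (2007).

\bibitem{Tao} R. Tao, Gaussian fluctuations of a nonlinear stochastic heat equation in dimension two, arXiv:2204.13866.

\end{thebibliography}

\end{document}
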